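# Nonlinear diffusion in transparent media: a short proof of well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Giacomelli, Moll and Petitta on existence, uniqueness and comparison of entropy solutions to $u_t=\operatorname{div}(u^m\nabla u/|\nabla u|)$, $m>1$, in Lipschitz domains with bounded nonnegative data. Entropy solutions satisfy Kruzhkov inequalities indexed by a constant state and a constant flux vector. For these inequalities, doubling of variables produces no gradient terms. Existence is obtained directly by vanishing viscosity. The proof covers the Dirichlet problem, the homogeneous Neumann problem, and the Cauchy problem with compactly supported data.

**MSC Classification [2020]** 35K20, 35K67, 35L65

## 1 Introduction

The subject of this note is the equation

$$u_t=\operatorname{div}\Big(u^m\frac{\nabla u}{|\nabla u|}\Big),\qquad u\ge0,\quad m>1.\tag{1.1}$$

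The exponent $m=0$ would give the total variation flow [2], and $m=1$ the diffusion equation in transparent media of [4]. For $m>1$, (1.1) is a limiting case of the flux-saturated porous medium equations surveyed in [11].

Giacomelli, Moll and Petitta [14, Theorems 3.4, 3.12, 3.13] proved that the Dirichlet problem for (1.1) has exactly one entropy solution, and that this solution lies above every subsolution. They construct it by the Crandall–Liggett theorem, relying on their earlier study of the resolvent equation [13]. Their comparison proof refines the doubling method of [3, 5]. It uses truncations, and estimates separately the absolutely continuous, Cantor and jump parts of the resulting measures. We know of no other proof.

We prove the same theorems, with the same definitions and hypotheses, using no result from those papers.

*Uniqueness.* A constant $k\ge0$ solves (1.1) with any constant flux $\xi$ such that $|\xi|\le k^m$. Accordingly, an entropy solution $u$ with flux $\mathbf z$ satisfies

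$$\partial_t(u-k)_+\le\operatorname{div}\big(\chi_{\{u>k\}}(\mathbf z-\xi)\big)\qquad\text{whenever }|\xi|\le k^m.\tag{1.2}$$

No derivative of $u$ appears in the flux. The value and the flux of a second solution at any point form an admissible pair $(k,\xi)$, so Kruzhkov's argument [15] applies as it does to a first order equation. A difficulty remains at boundary points where the two solutions have the same positive trace. A generic rescaling of one of them makes this set negligible.

*Existence.* We add viscosity and penalize the boundary condition. The limit already satisfies the hypotheses of our comparison argument. Comparing it with its own rescalings gives the required regularity in time.

Several ingredients are borrowed. Entropies adapted to stationary solutions appear in [7], and conservation laws with multivalued flux in [10, 12]. We identify the boundary condition in the manner of Bardos, le Roux and Nédélec [8]. The boundary inequality (3.10), and an elliptic version of our interior regularization, occur in [13]. Deducing time regularity from homogeneity is the idea of Bénilan and Crandall [9], also used in [14]. We have not found in the literature the reduction of (1.1) to (1.2), or the use of generic rescalings at the boundary.

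Section 2 collects the tools and Section 3 treats the Dirichlet problem. The Neumann and Cauchy problems follow in Sections 4 and 5.

## 2 Preliminaries and Notation

We fix $m>1$ and a bounded open set $\Omega\subset\mathbb R^N$ with Lipschitz boundary and outer normal $\nu$. We write $Q_\tau=(0,\tau)\times\Omega$ and $S_\tau=(0,\tau)\times\partial\Omega$, dropping the subscript when $\tau=\infty$. Otherwise $\tau$ is finite. The measure on $S_\tau$ is $dt\,d\mathcal H^{N-1}$. The finite Radon measures on $\Omega$ are denoted by $\mathcal M(\Omega)$, and $L^\infty_+$ consists of the nonnegative bounded functions.

Let $\mathcal L$ be the set of nondecreasing Lipschitz functions on $[0,\infty)$ that vanish near $0$. For $\ell\in\mathcal L$, put

$$J_\ell(r)=\int_0^r\ell(\sigma)\,d\sigma,\qquad \Phi_\ell(r)=\int_0^r\ell'(\sigma)\sigma^m\,d\sigma .$$

As usual in this subject, $f\in L^1((0,\tau);BV(\Omega))$ means that $f\in L^1(Q_\tau)$ and $\int_0^\tau|Df(t)|(\Omega)\,dt<\infty$. The space $L^\infty_{loc,w}((0,\tau];\mathcal M(\Omega))$ consists of the locally finite measures $\mu(t)\,dt$ on $Q_\tau$ such that $\mu(t)\in\mathcal M(\Omega)$ is weakly* measurable in $t$ and essentially bounded away from $t=0$.

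### 2.1 Classical results

Besides basic facts on Sobolev and $BV$ functions [1], we use two theorems.

*The Gauss–Green formula* [6]. If $F\in L^\infty(\Omega;\mathbb R^N)$ and $\operatorname{div}F\in\mathcal M(\Omega)$, there is a function $[F,\nu]$ on $\partial\Omega$, bounded by $\|F\|_\infty$, such that

$$\int_\Omega\psi\,d(\operatorname{div}F)+\int_\Omega F\cdot\nabla\psi=\int_{\partial\Omega}\psi\,[F,\nu]\qquad\text{for all Lipschitz }\psi.\tag{2.1}$$

*Lions' theorem.* Let $V=H^1(\Omega)$, and let $\mathcal A:V\to V^*$ be Lipschitz and satisfy, for some $\alpha,C>0$,

$$\langle\mathcal Au-\mathcal Av,u-v\rangle\ge\alpha\|u-v\|_V^2-C\|u-v\|_2^2.\tag{2.2}$$

Then for each $u_0\in L^2(\Omega)$ the problem $u_t+\mathcal Au=0$, $u(0)=u_0$, has a unique solution $u\in C([0,\infty);L^2(\Omega))\cap L^2_{loc}([0,\infty);V)$ with $u_t\in L^2_{loc}([0,\infty);V^*)$. This is [16, Proposition III.4.1] applied to $e^{-Ct}u$.

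### 2.2 Traces and boundary fluxes

Cover $\partial\Omega$ by finitely many open cylinders $U_i$, with unit axes $e_i$, such that $\Omega\cap U_i$ is the region above a Lipschitz graph that stays away from the bases of $U_i$. Each $y\in\Omega\cap U_i$ can be written uniquely as $y=x+se_i$ with $x\in\partial\Omega\cap U_i$ and $s=s_i(y)>0$. The height $s_i$ is Lipschitz, and $|\nabla s_i|\,dy=ds\,d\mathcal H^{N-1}(x)$.

Choose $0\le\eta_i\in C_c^\infty(U_i)$ with $\sum_i\eta_i\le1$ and with equality on $\partial\Omega$. For small $\delta>0$, set

$$\zeta_\delta=\sum_i\eta_i\,(1-s_i/\delta)_+ .$$

This Lipschitz function takes values in $[0,1]$, equals $1$ on $\partial\Omega$, and tends to $0$ at every point of $\Omega$. For bounded $G\ge0$, the change of variables above gives

$$\int_\Omega G|\nabla\zeta_\delta|\le\sum_i\int_{\partial\Omega\cap U_i}\frac1\delta\int_0^\delta(\eta_iG)(x+se_i)\,ds\,d\mathcal H^{N-1}(x)+C\delta\|G\|_\infty .\tag{2.3}$$

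In particular, $\|\nabla\zeta_\delta\|_1\le C$.

We say that $f\in L^\infty(Q_\tau)$ has *trace* $c$ at $(t,x)\in S_\tau$ if

$$\operatorname*{ess\,lim}_{s\downarrow0}f(t,x+se_i)=c\qquad\text{whenever }x\in U_i.$$

We say that $f$ *has a trace* if it has one at almost every point, and we denote the trace again by $f$. The usual trace of a $BV$ function is such a limit $\mathcal H^{N-1}$-a.e. [1, Sections 3.8 and 3.11]. Hence $u\in L^\infty_+(Q_\tau)$ has a trace if $(u-1/n)_+\in L^1((0,\tau);BV(\Omega))$ for all $n$.

We say that $F\in L^\infty(Q_\tau;\mathbb R^N)$ has *boundary flux* $b\in L^\infty(S_\tau)$ if

$$\lim_{\delta\to0}\int_{Q_\tau}\psi F\cdot\nabla\zeta_\delta=\int_{S_\tau}\psi b\qquad\text{for all }\psi\in C_c^\infty((0,\tau)\times\overline\Omega).$$

**Lemma 2.1.**

(a) *If $F\in L^\infty(Q_\tau;\mathbb R^N)$ and $\operatorname{div}F(t)\in\mathcal M(\Omega)$ for a.e. $t$, then $F$ has boundary flux $[F(t),\nu]$.*

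(b) *If $F\in L^\infty(\Omega;\mathbb R^N)$ and $\operatorname{div}F\ge\mu$ for some $\mu\in\mathcal M(\Omega)$, then $\operatorname{div}F\in\mathcal M(\Omega)$ and $\|\operatorname{div}F\|\le C\|F\|_\infty+2\|\mu\|$.*

*Proof.* For (a), insert $\psi(t)\zeta_\delta$ in (2.1) and let $\delta\to0$. Then integrate in $t$ by dominated convergence.

For (b), the nonnegative distribution $\operatorname{div}F-\mu$ is a measure. Test it with $(1-2\zeta_\delta)_+$, which is Lipschitz, has compact support and tends to $1$. Its mass is then seen to be at most $C\|F\|_\infty+\|\mu\|$. ∎

**Lemma 2.2.** *Let $F$ have boundary flux $b$, and let $|F|\le a$, where $a\in L^\infty(Q_\tau)$ has a trace. Then $|b|\le a$ a.e. on $S_\tau$. Moreover, if $f\in L^\infty(Q_\tau)$ has a trace at almost every point of $S_\tau$ where $a>0$, then*

$$\lim_{\delta\to0}\int_{Q_\tau}fF\cdot\nabla\zeta_\delta=\int_{S_\tau}fb,$$

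*where we set $f=0$ on $S_\tau\cap\{a=0\}$.*

*Proof.* If $G\in L^\infty_+(Q_\tau)$ has a trace, then (2.3) and dominated convergence give

$$\limsup_{\delta\to0}\int_{Q_\tau}G|\nabla\zeta_\delta|\le\int_{S_\tau}G.$$

Let $\psi\in C_c^\infty((0,\tau)\times\overline\Omega)$. The choice $G=|\psi|a$ yields $|\int_{S_\tau}\psi b|\le\int_{S_\tau}|\psi|a$, so $|b|\le a$. The function $G=|f-\psi|a$ also has a trace, whence

$$\limsup_{\delta\to0}\Big|\int_{Q_\tau}fF\cdot\nabla\zeta_\delta-\int_{S_\tau}fb\Big|\le2\int_{S_\tau}|f-\psi|a .$$

Now let $\psi\to f$ in $L^1(S_\tau)$. ∎

## 3 Entropy solutions to the Dirichlet problem

Given $u_0\in L^\infty_+(\Omega)$ and $g\in L^\infty_+(\partial\Omega)$, we study

$$u_t=\operatorname{div}\Big(u^m\frac{\nabla u}{|\nabla u|}\Big)\ \text{ in }Q_\tau,\qquad u(0)=u_0\ \text{ in }\Omega,\qquad u=g\ \text{ on }S_\tau.\tag{3.1}$$

### 3.1 Definition of entropy solution

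The following notions are those of [14, Definitions 3.1 and 3.3].

**Definition 3.1.** An *entropy solution* of (3.1) in $Q_\tau$ is a function $u\in C([0,\tau);L^1(\Omega))\cap L^\infty_+(Q_\tau)$ which, together with some measurable vector field $\mathbf z$ satisfying $|\mathbf z|\le u^m$, has these properties:

- (i) $\ell(u)\in L^1((0,\tau);BV(\Omega))$ for every $\ell\in\mathcal L$;
- (ii) $u_t\in L^\infty_{loc,w}((0,\tau];\mathcal M(\Omega))$;
- (iii) $u_t(t)=\operatorname{div}\mathbf z(t)$ in $\mathcal D'(\Omega)$ for a.e. $t$;
- (iv) for every $\ell\in\mathcal L$ and $0\le\psi\in C_c^\infty(Q_\tau)$,
$$\int_0^\tau\!\!\int_\Omega\psi\,d|D\Phi_\ell(u)|\,dt\le\int_{Q_\tau}\big(J_\ell(u)\psi_t-\ell(u)\mathbf z\cdot\nabla\psi\big);$$
- (v) a.e. on $S_\tau$, $u\ge g$, and $[\mathbf z,\nu]=-u^m$ where $u>g$;
- (vi) $u(0)=u_0$.

For an *entropy subsolution*, the equalities in (iii) and (vi) become "$\le$", and the requirement $u\ge g$ is dropped from (v). A solution in $Q$ is a function that is a solution in every $Q_\tau$.

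By (i), solutions and subsolutions have traces. By (ii), (iii) and Lemma 2.1, their fields have the boundary flux $[\mathbf z,\nu]$.

### 3.2 Existence

**Theorem 3.2.** *Problem (3.1) has an entropy solution in $Q$ for all $u_0\in L^\infty_+(\Omega)$ and $g\in L^\infty_+(\partial\Omega)$.*

Here we construct the solution. Its regularity in time is proved in Section 3.4. Let $M=\max\{\|u_0\|_\infty,\|g\|_\infty\}$.

**Proposition 3.3.** *There are a function $0\le u\le M$ on $Q$ and a field $\mathbf z$, with $|\mathbf z|\le u^m$ and boundary flux $b$, such that:*

(a) *$u_t=\operatorname{div}\mathbf z$ in $\mathcal D'(Q)$, and (i) and (iv) hold for every $\tau$;*

(b) *$u:[0,\infty)\to L^2(\Omega)$ is weakly continuous, $u(0)=u_0$, and $u$ is strongly continuous at $0$;*

(c) *a.e. on $S$, $u\ge g$, and $b=-u^m$ where $u>g$.*

*Proof.*

• *Step 1. Approximating problems.* For $0<\varepsilon<1$ and for scalar or vector $p$, let

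$$\beta_\varepsilon(p)=\frac{p}{\max\{\varepsilon,|p|\}}.$$

This is the projection of $p/\varepsilon$ onto the unit ball. It is therefore monotone and Lipschitz, and $\beta_\varepsilon(p)\cdot p\ge|p|-\varepsilon$. Put $T(r)=\min\{r_+,M\}$ and $K=M^m$, and define

$$\langle\mathcal Au,\psi\rangle=\int_\Omega\big(T(u)^m\beta_\varepsilon(\nabla u)+\varepsilon\nabla u\big)\cdot\nabla\psi-K\int_{\partial\Omega}\beta_\varepsilon(g-u)\psi .$$

The operator $\mathcal A:V\to V^*$ is Lipschitz. Since $\beta_\varepsilon$ is monotone and bounded by $1$,

$$\langle\mathcal Au-\mathcal Av,u-v\rangle\ge\varepsilon\|\nabla(u-v)\|_2^2-mM^{m-1}\|u-v\|_2\|\nabla(u-v)\|_2,$$

which implies (2.2). Let $u_\varepsilon$ solve $\partial_tu_\varepsilon+\mathcal Au_\varepsilon=0$ with $u_\varepsilon(0)=u_0$. Testing with $(u_\varepsilon-M)_+$ and with $\min\{u_\varepsilon,0\}$, and using $0\le g\le M$, we find $0\le u_\varepsilon\le M$. Set

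$$\mathbf z_\varepsilon=u_\varepsilon^m\beta_\varepsilon(\nabla u_\varepsilon)+\varepsilon\nabla u_\varepsilon,\qquad b_\varepsilon=K\beta_\varepsilon(g-u_\varepsilon).$$

Testing with $u_\varepsilon$ gives, with $C$ independent of $\varepsilon$ and $t$,

$$\frac12\|u_\varepsilon(t)\|_2^2+\int_{Q_t}\Big(\frac{|\nabla u_\varepsilon^{m+1}|}{m+1}+\varepsilon|\nabla u_\varepsilon|^2\Big)\le\frac12\|u_0\|_2^2+Ct.\tag{3.2}$$

Next let $\ell\in\mathcal L$, and let $\psi\ge0$ be Lipschitz with compact support in $(0,\infty)\times\overline\Omega$. Testing with $\ell(u_\varepsilon)\psi$ gives

$$\int_Q\psi|\nabla\Phi_\ell(u_\varepsilon)|\le\int_Q\big(J_\ell(u_\varepsilon)\psi_t-\ell(u_\varepsilon)\mathbf z_\varepsilon\cdot\nabla\psi\big)+\int_S\psi\,\ell(u_\varepsilon)b_\varepsilon+O(\varepsilon).\tag{3.3}$$

• *Step 2. Compactness.* Fix $\tau$ and a ball $B\Subset\Omega$. We have $|r-r'|^{m+1}\le|r^{m+1}-r'^{\,m+1}|$ for $r,r'\ge0$. Hence (3.2) gives, for small $y$,

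$$\int_0^\tau\!\!\int_B|u_\varepsilon(t,x+y)-u_\varepsilon(t,x)|^{m+1}\le C_\tau|y|.$$

So the spatial mollifications $\rho*u_\varepsilon$ approximate $u_\varepsilon$ in $L^1((0,\tau)\times B)$, uniformly in $\varepsilon$. For a fixed mollifier $\rho$ they are bounded in $H^1((0,\tau)\times B)$, because $\partial_t(\rho*u_\varepsilon)=\operatorname{div}(\rho*\mathbf z_\varepsilon)$ and $\mathbf z_\varepsilon$ is bounded in $L^2(Q_\tau)$.

By Rellich's theorem and a diagonal argument, along a sequence $\varepsilon\to0$ we have

$$u_\varepsilon\to u\ \text{ a.e. in }Q,\qquad \beta_\varepsilon(\nabla u_\varepsilon)\overset{*}{\rightharpoonup}\mathbf w\ \text{ in }L^\infty(Q),\qquad b_\varepsilon\overset{*}{\rightharpoonup}b\ \text{ in }L^\infty(S),$$

with $|\mathbf w|\le1$. By (3.2), $\varepsilon\nabla u_\varepsilon\to0$ in every $L^2(Q_\tau)$. Therefore $\mathbf z_\varepsilon\rightharpoonup\mathbf z:=u^m\mathbf w$ in every $L^2(Q_\tau)$.

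• *Step 3. Proof of* (a) *and* (b). In the limit,

$$\int_Q(u\psi_t-\mathbf z\cdot\nabla\psi)+\int_Sb\psi+\int_\Omega u_0\psi(0)=0\tag{3.4}$$

for every Lipschitz $\psi$ with compact support in $[0,\infty)\times\overline\Omega$. In particular, $u_t=\operatorname{div}\mathbf z$. Replacing $\psi$ by $\psi\zeta_\delta$ shows that $b$ is the boundary flux of $\mathbf z$.

By lower semicontinuity of the total variation and Fatou's lemma, (3.3) gives (iv), and (3.2) gives $u^{m+1}\in L^1((0,\tau);BV(\Omega))$. Each $\ell(u)$ with $\ell\in\mathcal L$ is a Lipschitz function of $u^{m+1}$, so (i) holds.

By (3.4) and the boundedness of $u$, there is a weakly continuous representative with $u(0)=u_0$. By (3.2) it satisfies

$$\|u(t)\|_2^2\le\|u_0\|_2^2+2Ct,\tag{3.5}$$

first for a.e. $t$ and then, by weak lower semicontinuity, for all $t$. Together with weak continuity, this gives strong continuity at $0$.

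• *Step 4. Proof of* (c). Let $e$ be a constant vector with $|e|\le1$. Integration by parts gives

$$\int_Q\psi|\nabla\Phi_\ell(u_\varepsilon)|\ge\int_S\psi\,\Phi_\ell(u_\varepsilon)\,e\cdot\nu-\int_Q\Phi_\ell(u_\varepsilon)\,e\cdot\nabla\psi .\tag{3.6}$$

On $S$ we have

$$|\Phi_\ell(g)-\Phi_\ell(u_\varepsilon)|\le(\ell(g)-\ell(u_\varepsilon))\,b_\varepsilon+O(\varepsilon).\tag{3.7}$$

Indeed, where $|g-u_\varepsilon|\ge\varepsilon$ the product on the right equals $M^m|\ell(g)-\ell(u_\varepsilon)|$, and elsewhere both sides are $O(\varepsilon)$. It follows that

$$\ell(u_\varepsilon)b_\varepsilon-\Phi_\ell(u_\varepsilon)\,e\cdot\nu\le\ell(g)b_\varepsilon-\Phi_\ell(g)\,e\cdot\nu+O(\varepsilon).\tag{3.8}$$

Inserting (3.6) and (3.8) in (3.3) and letting $\varepsilon\to0$, we obtain

$$0\le\int_Q\Big(J_\ell(u)\psi_t-\big(\ell(u)\mathbf z-\Phi_\ell(u)e\big)\cdot\nabla\psi\Big)+\int_S\psi\big(\ell(g)b-\Phi_\ell(g)\,e\cdot\nu\big).\tag{3.9}$$

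Replace $\psi$ by $\psi\zeta_\delta$ and let $\delta\to0$. Since $u$ has a trace, Lemma 2.2 applies to the fields $\mathbf z$ and $e$, whose boundary fluxes are $b$ and $e\cdot\nu$. It gives $(\Phi_\ell(g)-\Phi_\ell(u))\,e\cdot\nu\le(\ell(g)-\ell(u))b$ a.e. on $S$. Letting $e$ range over a countable dense set, we get

$$|\Phi_\ell(g)-\Phi_\ell(u)|\le(\ell(g)-\ell(u))\,b\qquad\text{a.e. on }S.\tag{3.10}$$

Use (3.10) with $\ell(r)=(r-k)_+$ for all rational $k>0$. At almost every point where $u\ne g$, it yields

$$b\,\operatorname{sign}(g-u)\ge k^m\qquad\text{for all rational }k\text{ strictly between }u\text{ and }g.$$

On the other hand, $|b|\le u^m$ by Lemma 2.2. This excludes $u<g$. Where $u>g$, letting $k\uparrow u$ gives $b=-u^m$. ∎

### 3.3 Uniqueness

**Theorem 3.4.** *Let $u$ be an entropy solution and $v$ an entropy subsolution of (3.1) in $Q_\tau$. Then $v(t)\le u(t)$ for all $t\in(0,\tau)$. In particular, the entropy solution is unique.*

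In this subsection, a *pair* $(u,\mathbf z)$ consists of $u\in L^\infty_+(Q_\tau)$ and a measurable field with $|\mathbf z|\le u^m$. We consider two properties of a pair, each required in $\mathcal D'(Q_\tau)$ for all $k\ge0$ and all $\xi\in\mathbb R^N$ with $|\xi|\le k^m$:

$$\partial_t(u-k)_+\le\operatorname{div}\big(\chi_{\{u>k\}}(\mathbf z-\xi)\big),\tag{K$_+$}$$

$$\partial_t(k-u)_+\le\operatorname{div}\big(\chi_{\{u<k\}}(\xi-\mathbf z)\big).\tag{K$_-$}$$

**Lemma 3.5.** *A pair satisfying* (i) *and* (iv) *satisfies* (K₊). *If in addition $u_t=\operatorname{div}\mathbf z$ in $\mathcal D'(Q_\tau)$, it also satisfies* (K₋).

*Proof.* For a constant vector $|e|\le1$ we have $|D\Phi_\ell(u)|\ge e\cdot D\Phi_\ell(u)$. Thus (iv) implies

$$\partial_tJ_\ell(u)\le\operatorname{div}\big(\ell(u)\mathbf z-\Phi_\ell(u)e\big).$$

Let $k>0$ and write $\xi=k^me$. Let $\ell$ rise linearly from $0$ to $1$ on $[k,k+1/n]$ and be constant on either side. As $n\to\infty$, pointwise and locally boundedly,

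$$J_\ell(r)\to(r-k)_+,\qquad \ell(r)\to\chi_{\{r>k\}},\qquad \Phi_\ell(r)\to k^m\chi_{\{r>k\}}.$$

This gives (K₊). The case $k=0$ follows by letting $k\downarrow0$ with $\xi=0$.

Using the interval $[k-1/n,k]$ instead, we get (K₊) with $\chi_{\{u\ge k\}}$ in place of $\chi_{\{u>k\}}$. Subtracting $\partial_t(u-k)=\operatorname{div}(\mathbf z-\xi)$ gives (K₋), which is trivial for $k=0$. ∎

**Lemma 3.6.** *Let $(v,\mathbf z_v)$ satisfy* (K₊) *and $(u,\mathbf z_u)$ satisfy* (K₋). *Then there is a measurable $\theta$ with $\chi_{\{v>u\}}\le\theta\le\chi_{\{v\ge u\}}$ such that*

$$\partial_t(v-u)_+\le\operatorname{div}\big(\theta(\mathbf z_v-\mathbf z_u)\big)\qquad\text{in }\mathcal D'(Q_\tau).\tag{3.11}$$

*Proof.* Let $0\le\psi\in C_c^\infty(Q_\tau)$, and let $\rho_n$ be standard mollifiers on $\mathbb R^{N+1}$. We use the test function $\psi(p)\rho_n(p-q)$, where $p,q\in Q_\tau$ and $n$ is large.

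Write (K₊) for $v$ in the variable $p$, with $(k,\xi)=(u(q),\mathbf z_u(q))$. Write (K₋) for $u$ in the variable $q$, with $(k,\xi)=(v(p),\mathbf z_v(p))$. Both choices are admissible almost everywhere. Integrate each inequality in the other variable and add. The derivatives of $\rho_n$ cancel, leaving

$$\iint\Big((v(p)-u(q))_+\psi_t(p)-\chi_{\{v(p)>u(q)\}}\big(\mathbf z_v(p)-\mathbf z_u(q)\big)\cdot\nabla\psi(p)\Big)\rho_n(p-q)\,dq\,dp\ge0 .$$

By continuity of translations in $L^1$, this reads

$$\int_{Q_\tau}\big((v-u)_+\psi_t-\theta_n(\mathbf z_v-\mathbf z_u)\cdot\nabla\psi\big)\ge o(1),\qquad \theta_n(p)=\int_{Q_\tau}\chi_{\{v(p)>u(q)\}}\rho_n(p-q)\,dq .$$

We have $0\le\theta_n\le1$. Moreover, $\theta_n(p)\to\chi_{\{v>u\}}(p)$ at every Lebesgue point $p$ of $u$ with $u(p)\ne v(p)$. Any weak* limit point $\theta$ of $(\theta_n)$ therefore has the required properties. ∎

The boundary is handled by means of the rescalings

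$$u^{\lambda,h}(t,x)=\lambda\,u(\lambda^{m-1}t+h,x),\qquad \mathbf z^{\lambda,h}(t,x)=\lambda^m\mathbf z(\lambda^{m-1}t+h,x),\qquad \lambda\ge1,\ h\ge0.\tag{3.12}$$

They preserve $|\mathbf z|\le u^m$ and the existence of a trace. They preserve (K₋), as one sees by applying it to $(k/\lambda,\xi/\lambda^m)$. A boundary flux transforms in the same way as $\mathbf z$. Finally, since $\lambda\ge1$ and $g$ does not depend on time, they preserve the inequality $u\ge g$ on the boundary.

**Proposition 3.7.** *Let $(v,\mathbf z_v)$ satisfy* (K₊) *and $(u,\mathbf z_u)$ satisfy* (K₋). *Suppose that $v,u$ have traces and that $\mathbf z_v,\mathbf z_u$ have boundary fluxes $b_v,b_u$. Suppose also that one of the following holds a.e. on $S_\tau$:*

- (D) *$u\ge g$, and $b_v=-v^m$ where $v>g$;*
- (N) *$b_v=b_u=0$.*

*Then $\dfrac{d}{dt}\displaystyle\int_\Omega(v-u)_+\le0$ in $\mathcal D'(0,\tau)$.*

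*Proof.* Fix $0\le\phi\in C_c^\infty(0,\tau)$. We must show that

$$-\int_{Q_\tau}\phi'(v-u)_+\le0.\tag{3.13}$$

• *Step 1. Distinct traces.* Assume first that the set $\{u=v>0\}\subset S_\tau$ is negligible. Put $a=u^m+v^m$, so that $|\mathbf z_v-\mathbf z_u|\le a$. At almost every point of $S_\tau$ where $a>0$, the traces of $u$ and $v$ differ. At such a point, the function $\theta$ of Lemma 3.6 has the trace $\chi_{\{v>u\}}$.

Test (3.11) with $\phi(1-\zeta_\delta)$, which is nonnegative, Lipschitz and zero on $S_\tau$. By Lemma 2.2,

$$-\int_{Q_\tau}\phi'(v-u)_+\le\lim_{\delta\to0}\int_{Q_\tau}\phi\,\theta(\mathbf z_v-\mathbf z_u)\cdot\nabla\zeta_\delta=\int_{S_\tau}\phi\,\chi_{\{v>u\}}(b_v-b_u).$$

In case (N) the last integral vanishes. In case (D), $v>u$ implies $v>g$, and then $b_v=-v^m\le-u^m\le b_u$ by Lemma 2.2. So (3.13) holds in both cases.

• *Step 2. The general case.* Choose $\tau'<\tau$ with $\operatorname{supp}\phi\subset(0,\tau')$. For $(\lambda,h)$ in a small square $(1,1+r)\times(0,r)$, the rescaling (3.12) of $(u,\mathbf z_u)$ is defined in $Q_{\tau'}$ and satisfies the same hypotheses as $(u,\mathbf z_u)$.

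Fix $(t,x)\in S_{\tau'}$ with $v(t,x)>0$. For each $s$, at most one $\lambda$ solves $\lambda u(s,x)=v(t,x)$, so the solutions $(\lambda,s)$ form a null set. The change of variables $s=\lambda^{m-1}t+h$ preserves planar measure. Hence

$$\{(\lambda,h):u^{\lambda,h}(t,x)=v(t,x)\}$$

is a null set too. By Fubini's theorem, for a.e. $(\lambda,h)$ the set $\{u^{\lambda,h}=v>0\}\subset S_{\tau'}$ is negligible.

For these parameters, Step 1 gives (3.13) with $u^{\lambda,h}$ in place of $u$. Let $(\lambda,h)\to(1,0)$ through such parameters. Then $u^{\lambda,h}\to u$ in $L^1(Q_{\tau'})$, and (3.13) follows. ∎

*Proof of Theorem 3.4.* By Lemma 3.5 and the observation after Definition 3.1, case (D) of Proposition 3.7 applies. The continuous function $t\mapsto\int_\Omega(v(t)-u(t))_+$ is therefore nonincreasing, and it vanishes at $t=0$. ∎

### 3.4 Regularity in time

Proposition 3.7 assumes neither (ii) nor continuity in time. We can therefore use it to prove both.

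*Proof of Theorem 3.2.* Let $(u,\mathbf z)$ be given by Proposition 3.3. It satisfies (K₊) and (K₋) by Lemma 3.5. For $\lambda>1$, apply case (D) of Proposition 3.7 with $u$ in the role of $v$ and $u^{\lambda,0}$ in the role of $u$. Since

$$\lim_{t\to0}\int_\Omega\big(u(t)-u^{\lambda,0}(t)\big)_+=\int_\Omega(u_0-\lambda u_0)_+=0,$$

we obtain $u(t)\le\lambda u(\lambda^{m-1}t)$ for a.e. $t$. By weak continuity this holds for every $t$. In other words,

$$U(t):=t^{1/(m-1)}u(t)\quad\text{is nondecreasing in }t.$$

For $s<t$ we thus have $\|U(t)-U(s)\|_1=\int_\Omega U(t)-\int_\Omega U(s)$. Weak continuity now implies continuity in $L^1(\Omega)$ for $t>0$. Continuity at $0$ and (vi) are contained in Proposition 3.3(b).

The monotonicity of $U$ also gives

$$\operatorname{div}\mathbf z=u_t\ge-\frac{M}{(m-1)t}\qquad\text{in }\mathcal D'(Q).$$

Using a countable dense family of nonnegative test functions of $x$, we deduce that $\operatorname{div}\mathbf z(t)\ge-M/((m-1)t)$ in $\mathcal D'(\Omega)$ for a.e. $t$. By Lemma 2.1(b),

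$$\|\operatorname{div}\mathbf z(t)\|_{\mathcal M(\Omega)}\le C\,(1+1/t)\qquad\text{for a.e. }t.$$

Hence $u_t$ is the measure $\operatorname{div}\mathbf z(t)\,dt$, which proves (ii) and (iii). By Lemma 2.1(a), $b=[\mathbf z,\nu]$, so Proposition 3.3(c) is (v). Properties (i) and (iv) are in Proposition 3.3(a). ∎

## 4 Homogeneous Neumann boundary conditions

In [14, Definition 4.1], solutions and subsolutions of the Neumann problem are defined by making two changes to Definition 3.1. Condition (v) becomes $[\mathbf z,\nu]=0$ a.e. on $S_\tau$, and (iv) is required for all nonnegative $\psi\in C_c^\infty((0,\tau)\times\overline\Omega)$. The next statement is [14, Theorem 4.2].

**Theorem 4.1.** *For every $u_0\in L^\infty_+(\Omega)$, the homogeneous Neumann problem has a unique entropy solution $u$ in $Q$. Every entropy subsolution in $Q_\tau$ lies below every entropy solution in $Q_\tau$ with the same datum.*

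*Proof.* Comparison, and hence uniqueness, follows from Lemma 3.5 and case (N) of Proposition 3.7.

For existence, take $K=0$ and $M=\|u_0\|_\infty$ in Steps 1–3 of the proof of Proposition 3.3. Then $b_\varepsilon=b=0$. The boundary term in (3.3) vanishes, so (iv) holds for test functions that reach the boundary. Section 3.4 then applies with (N) in place of (D). ∎

## 5 The Cauchy problem

For $\Omega=\mathbb R^N$, condition (v) is omitted from Definition 3.1, and all function spaces are taken locally in $x$ [14, Definitions 6.1 and 6.5]. The following result contains [14, Theorems 6.4 and 6.6].

**Theorem 5.1.** *Let $0\le u_0\in L^\infty_{loc}(\mathbb R^N)$.*

(a) *Let $u$ be an entropy solution and $v$ an entropy subsolution in $(0,\tau)\times\mathbb R^N$ with datum $u_0$. If $v$ has bounded support, then $v(t)\le u(t)$ for all $t\in(0,\tau)$.*

(b) *If $u_0$ has compact support, there is an entropy solution in $(0,\infty)\times\mathbb R^N$. It is unique among bounded entropy solutions.*

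*Proof.* (a) Lemmas 3.5 and 3.6 apply in a ball $B$ such that $v$ vanishes for $x$ outside a compact subset of $B$. The field $\theta(\mathbf z_v-\mathbf z_u)$ vanishes where $v=0$, because there either $u>0$ and $\theta=0$, or $u=0$ and both fields vanish. Test (3.11) with $\phi(t)\sigma(x)$, where $\sigma\in C_c^\infty(B)$ is nonnegative and equals $1$ near that compact set. This shows that $\int(v-u)_+$ is nonincreasing, and (a) follows.

(b) Let $\operatorname{supp}u_0\subset B_R$. Let $u\le M$ be either a solution of the Cauchy problem or the Neumann solution in a larger ball, which satisfies (3.4) with $b=0$. With $c=M^{m-1}$ we have $|\mathbf z|\le cu$. For $|x_0|>R$, the function

$$\psi(t,x)=\big(|x_0|-R-ct-|x-x_0|\big)_+$$

satisfies $u\psi_t-\mathbf z\cdot\nabla\psi\le0$. Hence $\int u\psi$ is nonincreasing in time, and it vanishes at $t=0$. Therefore $u(t)=0$ outside $B_{R+ct}$.

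Taking $M=\|u_0\|_\infty$, we see that the Neumann solution in $B_{R+c\tau+1}$ vanishes near the boundary up to time $\tau$. Its extension by zero is an entropy solution in $(0,\tau)\times\mathbb R^N$. Every bounded solution in this strip has bounded support, so any two coincide by (a). In particular, the solutions constructed for different $\tau$ agree and define a global solution. ∎
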